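\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{cor}[mydef]{Corollary}

\def\forkindep{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\newcommand{\ind}[1]{\forkindep_{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fH}{\mathfrak{H}}

\begin{document}

\parindent 0pt
\parskip 5pt

\title{Kim-independence and chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that a countable theory is NSOP$_1$ exactly when every uncountably chromatic graph of size at most the continuum that is definable in one of its models has arbitrarily large finite cliques. This answers a question of Halevi, Kaplan and Shelah. We also extend their version of the strong Taylor conjecture from stable to NSOP$_1$ graphs: such a graph contains all finite subgraphs of some shift graph as soon as its chromatic number exceeds $\beth_2(\aleph_0)$.
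\end{abstract}


\keywords{Kim-independence; NSOP$_1$ theories; Dual finite character; Chromatic number; Shift graphs}

\maketitle

\section{Introduction}

Halevi, Kaplan and Shelah \cite[Proposition 3.2]{hks3} proved that if a graph $G$ has a simple theory, $|G| \le 2^\mu$ and $\chi(G) > \mu$, then $G$ has cliques of every finite size. Their proof well-orders $G$, assigns to each vertex a countable set over which it is independent from its predecessors, and deduces that any two Skolem hulls are independent over their intersection. The deduction uses base monotonicity of forking. They asked \cite[Question 3.6]{hks3} whether the result holds for other tame graphs, such as NSOP$_1$ and NIP graphs. The difficulty for NSOP$_1$ is that Kim-independence has base monotonicity only when the theory is simple \cite{kr20}.

Without a bound on $|G|$, one looks for shift graphs rather than cliques. The strong Taylor conjecture \cite[Problem 2]{ehs} states that an uncountably chromatic graph contains all finite subgraphs of some shift graph. It is false in general \cite{hk}. Its conclusion was obtained in \cite{hks1} for $\omega$-stable graphs, and for superstable graphs with $\chi(G) > 2^{\aleph_0}$. It was obtained in \cite{hks2} for stable graphs with $\chi(G) > \beth_2(\aleph_0)$. The introduction of \cite{hks1} asks what happens under other tameness assumptions.

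We prove that the clique theorem holds for NSOP$_1$ graphs (Corollary \ref{cliques}), and that it fails for a definable graph in \emph{every} theory with SOP$_1$ (Theorem \ref{equivalence}). Thus it characterizes NSOP$_1$, and in particular it fails for NIP. We also prove the conclusion of the strong Taylor conjecture for NSOP$_1$ graphs with $\chi(G) > \beth_2(\aleph_0)$, and for uncountably chromatic NSOP$_1$ graphs of size less than $\beth_\omega$ (Theorem \ref{shift}).

Our starting point is an idea of Vasey \cite{vasey}, who used it to remove the Erd\H{o}s--Rado theorem from the construction of Morley sequences. When independence is symmetric, dependence is witnessed by a formula on whichever side one prefers (he calls this \emph{dual finite character}), and so independence passes to configurations produced by compactness. We use this to show that suitable Skolem hulls are Kim-independent over their intersection, even in an elementary extension (Theorem \ref{hulls}). Base monotonicity is replaced there by an induction on cardinality, and in the construction of shift graphs by a strengthening of the independence theorem (Lemma \ref{cube}).

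\section{Preliminaries}

Throughout, $T$ is a complete theory in a countable language, with infinite models and monster model $\fC$. Models are small elementary submodels of $\fC$. Tuples may be infinite, and sets are enumerated when we speak of their types. The letter $\mu$ denotes an infinite cardinal, $\beth_0(\mu) := \mu$, and $\beth_{m+1}(\mu) := 2^{\beth_m(\mu)}$.

A graph $G$ is a set with a symmetric irreflexive relation $E$, and $\chi(G)$ is its chromatic number. Subgraphs need not be induced. For increasing $n$-tuples $s, t$ of natural numbers, write $s \to t$ if some increasing $(n+1)$-tuple begins with $s$ and ends with $t$. The \emph{shift graph} $\Sh_n(\omega)$ joins $s$ and $t$ when $s \to t$ or $t \to s$. Note that $\Sh_1(\omega)$ is an infinite clique.

\begin{fact}[\cite{hks1}, Proposition 3.2]\label{hom}
  If there is a graph homomorphism from $\Sh_k(\omega)$ to $G$, then for some $1 \le n \le k$, $G$ contains all finite subgraphs of $\Sh_n(\omega)$.
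\end{fact}

\begin{mydef}[\cite{ds}]
  $T$ has \emph{SOP$_1$} if there are a formula $\phi(x,y)$ and tuples $\langle a_\eta \mid \eta \in 2^{<\omega} \rangle$ such that:
  \begin{enumerate}
    \item For all $\eta \in 2^{<\omega}$, $\{\phi(x, a_\nu) \mid \nu \trianglelefteq \eta\}$ is consistent.
    \item If $\eta^\frown 0 \trianglelefteq \nu$, then $\phi(x, a_\nu) \wedge \phi(x, a_{\eta^\frown 1})$ is inconsistent.
  \end{enumerate}
  Otherwise $T$ is \emph{NSOP$_1$}. A graph is NSOP$_1$ if its theory is.
\end{mydef}

A graph definable with parameters in a model of an NSOP$_1$ theory is NSOP$_1$.

A formula $\phi(x,b)$ \emph{Kim-divides} over a model $M$ if $\{\phi(x,b_i) \mid i < \omega\}$ is inconsistent for some Morley sequence $\langle b_i \mid i < \omega \rangle$ over $M$ in a global $M$-invariant extension of $\tp(b/M)$. We write $a \ind{M} b$ if no formula in $\tp(a/Mb)$ Kim-divides over $M$. The base will always be a model. We use the following properties, the first of them without comment.

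\begin{fact}\label{kim}
  Assume $T$ is NSOP$_1$ and let $M$ be a model.
  \begin{enumerate}
    \item \cite{kr20} The relation $\forkindep$ has invariance, monotonicity, finite character and symmetry. If $\tp(a/Mb)$ is finitely satisfiable in $M$, then $a \ind{M} b$. If $a \ind{M} b$, then for every $c$ there is $a' \equiv_{Mb} a$ with $a' \ind{M} bc$.
    \item (Kim's lemma \cite{kr20}) If $\phi(x,b)$ Kim-divides over $M$, then it is inconsistent along every Morley sequence in every global $M$-invariant extension of $\tp(b/M)$.
    \item (Independence theorem \cite{kr20}) If $a \equiv_M a'$, $a \ind{M} b$, $a' \ind{M} c$ and $b \ind{M} c$, then there is $a''$ with $a'' \equiv_{Mb} a$, $a'' \equiv_{Mc} a'$ and $a'' \ind{M} bc$.
    \item (Transitivity \cite{kr21}) If $M \prec N$, $a \ind{M} N$ and $a \ind{N} b$, then $a \ind{M} Nb$.
    \item (Witnessing \cite{kr21}) If $\langle b_i \mid i < \omega \rangle$ is $M$-indiscernible, $b_i \ind{M} b_{<i}$ for all $i$, and $\phi(x,b_0)$ Kim-divides over $M$, then $\{\phi(x,b_i) \mid i < \omega\}$ is inconsistent.
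    \item (Local character \cite{krs}) For finite $a$, the set of countable $N \prec M$ with $a \ind{N} M$ contains a club of $[M]^{\aleph_0}$.
  \end{enumerate}
\end{fact}

\section{Chromatic numbers in NSOP$_1$ theories}

Up to and including Lemma \ref{tower}, we assume that $T$ is NSOP$_1$. We will pass to a limit in two ways: by taking a union of base models, and by realizing a type in an elementary extension. The first is handled by an argument with heir sequences, of the kind used in \cite{krs}.

\begin{lem}\label{continuity}
  Let $M$ be the union of a chain of models $\langle M_i \mid i \in I \rangle$. If $a \ind{M_i} b$ for all $i \in I$, then $a \ind{M} b$.
\end{lem}
\begin{proof}
  Let $\phi(x,b) \in \tp(a/Mb)$. We may assume that $\phi(x,y)$ is over every $M_i$. For each $i$, take a Morley sequence $\langle b^i_n \mid n < \omega \rangle$ in a global coheir of $\tp(b/M_i)$, with $b^i_0 = b$. Then $\{\phi(x,b^i_n) \mid n < \omega\}$ is consistent and $\tp(b^i_{>0}/M_i b)$ is finitely satisfiable in $M_i$.

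  Let $\langle b_n \mid n < \omega \rangle$ realize the limit of the types of these sequences over $Mb$, along an ultrafilter containing the final segments of $I$. This sequence is $M$-indiscernible, $b_0 = b$, $\{\phi(x,b_n) \mid n < \omega\}$ is consistent, and $\tp(b_{>0}/Mb)$ is finitely satisfiable in $M$. By symmetry, $b_0 \ind{M} b_{>0}$. By compactness there is $\langle c_n \mid n < \omega \rangle$ with $c_0 \dots c_n \equiv_M b_n \dots b_0$ for all $n$. Witnessing, applied to this sequence, shows that $\phi(x,b)$ does not Kim-divide over $M$.
\end{proof}

For the second, fix a model $M$. By local character there is a function $\Cl$ assigning to each $B \prec M$ and each finite tuple $a$ from $M$ a club $\Cl(B,a)$ of countable $N \prec B$ such that $a \ind{N} B$. Let
\[
  \fH := (H(\theta), \in, <, M, \Cl),
\]
where $\theta$ is a sufficiently large regular cardinal, $<$ is a well-ordering of $H(\theta)$, and $M$ and $\Cl$ are constants. Formulas of $T$ are coded by natural numbers. Since $\fH$ has definable Skolem functions, elementary substructures of a model of its theory are closed under intersection.

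Let $\fH \prec \fH^*$. For $A \in \fH^*$, write $A^*$ for $\{a \in \fH^* \mid \fH^* \models a \in A\}$. Then $M^*$ is an elementary extension of $M$, which we place inside $\fC$. If $X \prec \fH^*$, $B \in X$ and $\fH^* \models B \prec M$, then $X \cap B^* \prec B^* \prec M^*$ by the Tarski--Vaught test.

\begin{mydef}
  An elementary substructure of $\fH^*$ is \emph{grounded} if it is isomorphic to a countable elementary substructure of $\fH$.
\end{mydef}

The ordinals of a grounded structure are well-ordered, its natural numbers are standard, and its elementary substructures are grounded.

The next lemma is where dual finite character enters. The set $B^*$ has new elements, about which local character in $M$ says nothing. As in \cite[Lemma 6]{vasey}, symmetry lets us treat them as the free variables of a formula. For simple theories a similar step occurs in the proof of \cite[Proposition 3.2]{hks3}.

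\begin{lem}\label{dfc}
  If $X$ is grounded, $B \in X$ and $\fH^* \models B \prec M$, then $B^* \ind{X \cap B^*} X \cap M^*$.
\end{lem}
\begin{proof}
  Otherwise there are finite tuples $b$ from $B^*$ and $a$ from $X \cap M^*$, and a formula $\phi(y,a)$ which is true of $b$ and Kim-divides over $X \cap B^*$. Fix an isomorphism from $X$ onto a countable $X_0 \prec \fH$, and let $a_0, B_0$ be the images of $a, B$. Its restriction to $X \cap M^*$ is an elementary map of $\fC$, so $\phi(y,a_0)$ Kim-divides over $N := X_0 \cap B_0$.

  The statement that some tuple from $B$ satisfies $\phi(y,a)$ holds in $\fH^*$, hence in $X$. Therefore some tuple from $B_0$ satisfies $\phi(y,a_0)$. On the other hand, the club $\Cl(B_0,a_0)$ belongs to $X_0$, so $N$ is a member of it. Thus $a_0 \ind{N} B_0$, and $B_0 \ind{N} a_0$ by symmetry. This is a contradiction.
\end{proof}

\begin{thm}\label{hulls}
  If $X, Y \prec \fH^*$ are grounded, then
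  \[
    X \cap M^* \ind{X \cap Y \cap M^*} Y \cap M^*.
  \]
\end{thm}
\begin{proof}
  Let $Z := X \cap Y$. We show that $X \cap A^* \ind{Z \cap A^*} Y \cap A^*$ for every $A \in Z$ with $\fH^* \models A \prec M$. We use induction on the cardinality $\lambda$ of $A$ computed in $\fH^*$, which is an ordinal of $Z$.

  If $\lambda = \omega$, then $Z$ contains an enumeration of $A$ by $\omega$. The natural numbers of $X$ and $Y$ are standard, so $X \cap A^* = Z \cap A^* = Y \cap A^*$ and we are done.

  Otherwise, choose $\langle A_\beta \mid \beta < \lambda \rangle \in Z$ which, in $\fH^*$, is a continuous increasing chain of elementary submodels of $A$ of size less than $\lambda$, with union $A$. The \emph{level} of $a \in A^*$ is the least $\beta$ with $a \in A_\beta^*$. It is zero or a successor, and it is definable from $a$ and the chain. Let $\Gamma$ be the set of $\beta \in X \cup Y$ which are zero or successor ordinals below $\lambda$. As a union of two well-ordered subsets of a linear order, $\Gamma$ is well-ordered.

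  For a nonempty initial segment $I$ of $\Gamma$ and $W \in \{X,Y,Z\}$, let $W_I$ be the set of elements of $W \cap A^*$ whose level is in $I$. Then $W_I = \bigcup_{\beta \in I \cap W} (W \cap A_\beta^*)$ is a model. We prove $X_I \ind{Z_I} Y_I$ by induction on $I$. The case $I = \Gamma$ is what we want.

  If $I$ has no maximum, apply Lemma \ref{continuity} to finite tuples from $X_I$ and $Y_I$.

  If $I$ has a maximum $\beta \in Z$, then $A_\beta \in Z$ and $W_I = W \cap A_\beta^*$ for each $W$, so the induction hypothesis on $\lambda$ applies. This covers $I = \{0\}$.

  In the remaining case we may assume by symmetry that the maximum is $\gamma + 1 \in X \setminus Y$. Let $J := I \setminus \{\gamma+1\}$. No element of $Y$ has level $\gamma+1$, so $Y_I = Y_J \subseteq A_\gamma^*$ and $Z_I = Z_J$. Also $A_\gamma \in X$ and $X_J = X \cap A_\gamma^*$. Lemma \ref{dfc} gives $Y_J \ind{X_J} X_I$, and by induction $Y_J \ind{Z_J} X_J$. By transitivity, $Y_I \ind{Z_I} X_I$.
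\end{proof}

To amalgamate many copies of such hulls, we need a form of the independence theorem that gives independence over each of the three models being amalgamated. Kruckman and Ramsey \cite{krr} obtained a conclusion of this kind with algebraic independence in place of Kim-independence, and there are related strengthenings in \cite{kr21}. From those arguments we borrow the device of replacing a tuple by a Morley sequence.

\begin{mydef}
  A \emph{triangle} over a model $M$ consists of three complete types $r_{ij}(x_i, x_j, x_{ij})$ over $M$, for $1 \le i < j \le 3$, such that:
  \begin{enumerate}
    \item Any two of them agree on their common variables.
    \item If $(M_i, M_j, A_{ij})$ realizes $r_{ij}$, then $M_i$ and $M_j$ are models containing $M$, $M_i \ind{M} M_j$, and $M_i \cup M_j \subseteq A_{ij}$.
  \end{enumerate}
  A \emph{solution} is a realization $(M_1, M_2, M_3, A_{12}, A_{13}, A_{23})$ of all three types. It is \emph{free at $i$} if $A_{ij} \ind{M_i} A_{ik}$, where $\{i,j,k\} = \{1,2,3\}$ and the order of subscripts is ignored.
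\end{mydef}

\begin{lem}\label{cube}
  Every triangle has a solution that is free at $1$, $2$ and $3$.
\end{lem}
\begin{proof}
  For $J \subseteq \{1,2,3\}$, let $S(J)$ say that every triangle has a solution that is free at each $i \in J$. By symmetry this depends only on $|J|$. The independence theorem gives $S(\emptyset)$. So it is enough to show that $S(J)$ implies $S(J \cup \{1\})$ when $J$ is $\emptyset$, $\{2\}$ or $\{2,3\}$.

  For these $J$, the solution given by $S(J)$ can be taken to satisfy
  \begin{equation}\label{extra}
    M_3 \ind{M} A_{12}.
  \end{equation}
  If $J = \emptyset$, use extension after the independence theorem, and only then choose $A_{13}$ and $A_{23}$. If $2 \in J$, then $M_3 \ind{M} M_2$ and $M_3 \ind{M_2} A_{12}$, so transitivity applies.

  Fix a triangle over $M$, a realization $(M_1, M_2, A_{12})$ of $r_{12}$, and a regular $\lambda$ greater than the number of variables in the triangle. Build a continuous chain of models $\langle N_\alpha \mid \alpha \le \lambda \rangle$ with $N_0 = M_1$, such that $N_{\alpha+1}$ contains a tuple $(M_2^\alpha, A^\alpha)$ realizing over $N_\alpha$ a fixed global coheir of $\tp(M_2 A_{12}/M_1)$. By transitivity, $M_2^\alpha \ind{M} N_\alpha$.

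  We define an increasing chain of complete types $t_\alpha(x_3, x_{13})$ over $N_\alpha$ such that:
  \begin{itemize}
    \item If $(M_3, A_{13}) \models t_\alpha$, then $M_3 \ind{M} N_\alpha$.
    \item If $(M_3, A_{13}) \models t_{\alpha+1}$, then for some $A_{23}$ the tuple
    \[
      (M_1, M_2^\alpha, M_3, A^\alpha, A_{13}, A_{23})
    \]
    is a solution that is free at each $i \in J$.
  \end{itemize}
  Let $t_0 := r_{13}(M_1, x_3, x_{13})$, and take unions at limits. Given $(M_3, A_{13}) \models t_\alpha$, the types
  \[
    \tp(N_\alpha, M_2^\alpha, N_{\alpha+1}/M), \qquad \tp(N_\alpha, M_3, N_\alpha A_{13}/M), \qquad r_{23}
  \]
  form a triangle. Apply $S(J)$ and (\ref{extra}) to it, and move the solution by an automorphism so that the first type is realized by $(N_\alpha, M_2^\alpha, N_{\alpha+1})$ itself. Let $t_{\alpha+1}$ be the type over $N_{\alpha+1}$ of the new copy of $(M_3, A_{13})$. It extends $t_\alpha$. The first requirement holds by (\ref{extra}), and the second by monotonicity, since $1 \notin J$.

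  Now let $(M_3, A_{13}) \models t_\lambda$. It remains to find $\alpha$ with $A_{13} \ind{M_1} A^\alpha$. If there is none, then for each $\alpha$ a finite tuple from $A_{13}$ satisfies a formula over $A^\alpha$ that Kim-divides over $M_1$. For infinitely many $\alpha$ the tuple, the formula and the positions of the parameters in $A^\alpha$ are the same. These $A^\alpha$ form a Morley sequence in a coheir over $M_1$, contradicting Kim's lemma.
\end{proof}

The following configuration describes two isomorphic hulls that overlap in the way two adjacent vertices of a shift graph do.

\begin{mydef}
  A \emph{tower} of height $m \ge 1$ consists of models $B_0 \prec \dots \prec B_m$ and an elementary map $\sigma : B_m \to \fC$ such that:
  \begin{enumerate}
    \item $\sigma$ is the identity on $B_0$.
    \item For $1 \le k \le m$, $\sigma[B_{k-1}] \subseteq B_k$ and $B_k \ind{\sigma[B_{k-1}]} \sigma[B_k]$.
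  \end{enumerate}
\end{mydef}

\begin{lem}\label{tower}
  Given a tower of height $m$ and $a \in B_m$, there are elements $\langle a_s \mid s \in \Sh_{2m-1}(\omega) \rangle$ such that $(a_s, a_t) \equiv (a, \sigma(a))$ whenever $s \to t$.
\end{lem}
\begin{proof}
  Put $B_{m+1} := B_m \cup \sigma[B_m]$. Let $D$ be a finite set of vertices of $\Sh_m(\omega)$. A \emph{path} will mean a possibly empty $\to$-path in $D$ with at most $m+1$ vertices. A path with $k \ge 1$ vertices corresponds to an increasing $(m+k-1)$-tuple, which is the union of its first and last vertices. So \emph{a nonempty path is determined by its first and last vertices}. Write $\pi'$ for $\pi$ without its first vertex, and $\pi^-$ for $\pi$ without its last vertex.

  A \emph{labelling} of $D$ assigns to each path $\pi$ with $k$ vertices an elementary map $f_\pi : B_k \to \fC$, so that $f_\emptyset$ is the identity and, when $k \ge 1$,
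  \[
    f_\pi(b) = f_{\pi^-}(b) \quad \text{and} \quad f_\pi(\sigma(b)) = f_{\pi'}(b) \qquad \text{for all } b \in B_{k-1}.
  \]
  Write $B_\pi$ for the range of $f_\pi$. If $\pi$ has $m+1$ vertices, then $(f_{\pi^-}(a), f_{\pi'}(a)) \equiv (a, \sigma(a))$. Paths with $m$ vertices correspond to vertices of $\Sh_{2m-1}(\omega)$, and those with $m+1$ vertices to its edges. By compactness it is therefore enough to label every $D$.

  List $D$ as $w_1, \dots, w_n$ so that $w_j \to w_i$ implies $i < j$. We show by induction on $n$ that there are a labelling and models $B_0 = N_0 \prec \dots \prec N_n$ such that
  \begin{equation}\label{inv}
    B_\pi \subseteq N_j \quad \text{and} \quad B_\pi \ind{B_{\pi'}} N_{j-1} \qquad \text{whenever $\pi$ starts at $w_j$.}
  \end{equation}
  The case $n = 0$ is trivial. Suppose we have this for $w_1, \dots, w_n$, and add a vertex $w_0$ at the head of the list. Call a path \emph{new} if it contains $w_0$, which must then be its last vertex. At most one new path starts at each $w_j$.

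  We keep the old labels and the $N_j$ fixed. Put $K_{-1} := B_0$. By induction on $j \le n$ we label the new path starting at $w_j$, if there is one, and choose a model $K_j$ containing $K_{j-1}$, $N_j$ and the range of that label, so that:
  \begin{itemize}
    \item[(a)] If $j \ge 1$, then $K_{j-1} \ind{N_{j-1}} N_j$.
    \item[(b)] If $\pi$ is new and starts at $w_j$, then $B_\pi \ind{B_{\pi'}} K_{j-1}$ and $B_\pi \ind{B_{\pi^-}} N_j$.
  \end{itemize}
  For $j = 0$, label $(w_0)$ by the identity on $B_1$ and let $K_0 := B_1$. At a stage $j \ge 1$ we may move all the earlier $K_i$ and new labels by an automorphism fixing $N_{j-1}$, since this preserves all earlier requirements. If no new path starts at $w_j$, we move them so that (a) holds.

  Suppose instead that $\pi$ is the new path starting at $w_j$, and that it has $k \ge 2$ vertices. Let $\rho := (\pi')^- = (\pi^-)'$. The path $\pi'$ is new and starts at some $w_i$ with $i < j$. By (b), $B_{\pi'} \ind{B_\rho} N_i$. Since $B_{\pi'} \subseteq K_i$, repeated use of (a) and transitivity gives $B_{\pi'} \ind{B_\rho} N_{j-1}$. The path $\pi^-$ is old, so $B_{\pi^-} \ind{B_\rho} N_{j-1}$ by (\ref{inv}).

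  Let $g : B_k \to \fC$ be an elementary map with $g(\sigma(b)) = f_\rho(b)$ for $b \in B_{k-2}$. Then $g$ agrees with $f_{\pi^-}$ on $\sigma[B_{k-2}]$, and $g\sigma$ agrees with $f_{\pi'}$ on $B_{k-2}$. Hence $g[B_{k-1}] \equiv_{B_\rho} B_{\pi^-}$ and $g\sigma[B_{k-1}] \equiv_{B_\rho} B_{\pi'}$. By the definition of a tower, $g[B_{k-1}] \ind{B_\rho} g\sigma[B_{k-1}]$. So the types over $B_\rho$ of
  \[
    (N_{j-1}, B_{\pi'}, K_{j-1}), \quad (N_{j-1}, B_{\pi^-}, N_j), \quad (g\sigma[B_{k-1}], g[B_{k-1}], g[B_k])
  \]
  form a triangle. Take a solution as in Lemma \ref{cube}. We may assume that the second triple is unchanged, so that the first has been moved by an automorphism fixing $N_{j-1}$. The copy of $g[B_k]$ defines $f_\pi$. Freeness at $1$ is (a), and freeness at $2$ and $3$ is (b).

  Finally, the chain $K_{-1} \prec K_0 \prec \dots \prec K_n$ witnesses (\ref{inv}) for $w_0, \dots, w_n$. For new paths this is part of (b). For an old path $\pi$ starting at $w_j$, we have $B_\pi \ind{B_{\pi'}} N_{j-1}$ by (\ref{inv}) and $B_\pi \ind{N_{j-1}} K_{j-1}$ by (a), so transitivity applies.
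\end{proof}

It remains to obtain a tower from a large chromatic number. The colouring arguments we use for this are adapted from earlier work. The function $g_m$ below is due to Erd\H{o}s and Hajnal \cite{eh}, the choice of $u$ as a limit of neighbours of $v$ follows \cite[Proposition 3.2]{hks3}, and the colouring modulo finite sets follows \cite[Section 3]{hks1}.

\begin{thm}\label{shift}
  Let $G$ be an NSOP$_1$ graph.
  \begin{enumerate}
    \item If $\chi(G) > \mu$ and $|G| \le \beth_m(\mu)$, where $1 \le m < \omega$, then $G$ contains all finite subgraphs of $\Sh_n(\omega)$ for some $1 \le n \le 2m-1$.
    \item If $\chi(G) > \beth_2(\aleph_0)$, then $G$ contains all finite subgraphs of $\Sh_n(\omega)$ for some $n \ge 1$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $T$ be the theory of $G$, let $M := G$, and form $\fH$ as above. Suppose that $v \in M$ and $u \in M^*$ are adjacent and have the same type in $\fH^*$. Let $X$ and $Y$ be the definable closures of $v$ and $u$ in $\fH^*$, and let $\sigma : X \to Y$ be the isomorphism sending $v$ to $u$. Then $X \prec \fH$, and both $X$ and $Y$ are grounded. Define
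  \[
    X_0 := X, \qquad X_{k+1} := \{x \in X_k \mid \sigma(x) \in X_k\}.
  \]
  Thus $x \in X_k$ exactly when $x, \sigma(x), \dots, \sigma^k(x)$ all lie in $X$. Each $X_k$ is closed under definable functions, so $X_k$ and $\sigma[X_k]$ are grounded. Their intersection is $\sigma[X_{k+1}]$. Suppose also that, for some $m \ge 1$,
  \begin{equation}\label{fixed}
    \sigma \text{ is the identity on } X_m \cap M.
  \end{equation}
  By Theorem \ref{hulls}, the models $B_k := X_{m-k} \cap M$ then form a tower with $\sigma$. Lemma \ref{tower}, applied to $a = v$, gives a homomorphism from $\Sh_{2m-1}(\omega)$ to an elementary extension of $G$. That extension has the same finite subgraphs as $G$, so Fact \ref{hom} finishes the proof. It is therefore enough to find $v$ and $u$ satisfying (\ref{fixed}), with the given $m$ in the first case and with some $m$ in the second.

  \emph{First case.} For $1 \le k \le m$ we define a map $g_k$ from $M^k$ to the set of functions from $\beth_{m-k}(\mu)$ to $2$, such that
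  \[
    g_k(a_0, \dots, a_{k-1}) \ne g_k(a_1, \dots, a_k) \quad \text{whenever } a_i \ne a_{i+1} \text{ for all } i < k.
  \]
  Let $g_1$ be injective. Let $g_{k+1}(a_0, \dots, a_k)$ code the least coordinate at which $g_k(a_0, \dots, a_{k-1})$ and $g_k(a_1, \dots, a_k)$ differ, together with the value of the former at that coordinate. If they do not differ, choose it arbitrarily. Two consecutive values of $g_{k+1}$ that record the same coordinate record opposite values there, so $g_{k+1}$ is as required. For $\xi < \mu$, let $U_\xi := \{\bar{a} \in M^m \mid g_m(\bar{a})(\xi) = 1\}$.

  For $v \in M$, let $p_v$ be the type of $v$ in $\fH$ over $\{U_\xi \mid \xi < \mu\}$. If each $p_v$ contained a formula satisfied by no neighbour of $v$, then choosing such formulas would properly colour $G$ with $\mu$ colours. So by compactness there are $v \in M$, $\fH^* \succ \fH$, and a realization $u$ of $p_v$ adjacent to $v$. The resulting $\sigma$ preserves membership in each $U_\xi^*$. Hence for $a \in X_m \cap M$,
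  \[
    g_m(a, \dots, \sigma^{m-1}(a)) = g_m(\sigma(a), \dots, \sigma^m(a)).
  \]
  As $\sigma$ is injective, this forces $\sigma(a) = a$.

  \emph{Second case.} Take $\fH^* = \fH$. Let $Q$ be the set of functions from $\omega$ to $H(\theta)$ modulo eventual equality, and let $S : Q^\omega \to Q^\omega$ delete the first entry. Join $q$ to $S(q)$ whenever they differ. Each nonempty finite subgraph of the resulting graph has no more edges than vertices, so it has a vertex of degree at most two. By induction and compactness, the graph has a proper colouring $c$ with three colours.

  For an array $t = \langle t_{k,i} \mid k, i < \omega \rangle$ of unary functions definable without parameters in $\fH$, and for $w \in M$, let $h^t(w) \in Q^\omega$ have as its $i$th entry the class of $\langle t_{k,i}(w) \mid k < \omega \rangle$. Colour $w$ by its type in $\fH$ together with the function $t \mapsto c(h^t(w))$. There are $2^{\aleph_0}$ arrays, hence at most $\beth_2(\aleph_0)$ colours. So two adjacent vertices $v$ and $u$ get the same colour.

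  Assume (\ref{fixed}) fails for every $m$. For each $k$ pick $a_k \in X_k$ with $\sigma(a_k) \ne a_k$. Choose $t$ so that $t_{k,i}(v) = \sigma^i(a_k)$ for $i \le k$. Then $t_{k,i}(u) = t_{k,i+1}(v)$ for $i < k$, and $t_{k,0}(u) \ne t_{k,0}(v)$. It follows that $h^t(u) = S(h^t(v)) \ne h^t(v)$. So $c(h^t(u)) \ne c(h^t(v))$, a contradiction.
\end{proof}

\begin{cor}[Cliques in NSOP$_1$ graphs]\label{cliques}
  If $G$ is an NSOP$_1$ graph, $|G| \le 2^\mu$ and $\chi(G) > \mu$, then $G$ has cliques of every finite size.
\end{cor}
\begin{proof}
  Take $m = 1$ in Theorem \ref{shift}(1).
\end{proof}

We now prove the converse. The graph we use is in the spirit of the classical constructions of Zykov and Burling, in which a new vertex is joined to an independent set that already carries all available colours.

\begin{thm}\label{equivalence}
  Let $T$ be any countable complete theory with infinite models, and let $\mu$ be infinite. The following are equivalent:
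  \begin{enumerate}
    \item\label{e1} $T$ is NSOP$_1$.
    \item\label{e2} Every graph $G$ definable in a model of $T$, with $|G| \le 2^\mu$ and $\chi(G) > \mu$, has cliques of every finite size.
    \item\label{e3} Every such graph has a clique of size four.
  \end{enumerate}
\end{thm}
\begin{proof}
  Corollary \ref{cliques} shows that (\ref{e1}) implies (\ref{e2}), and (\ref{e3}) is a special case of (\ref{e2}). We assume that $\phi(x,y)$ witnesses SOP$_1$ and refute (\ref{e3}).

  There is a witnessing tree $\langle a_\eta \mid \eta \in 2^{<\mu^+} \rangle$. Indeed, finitely many of the requirements can be read in $2^{<\omega}$ by restricting the nodes involved to a finite set of coordinates that includes the last coordinate of each node of successor length, so compactness applies. For each $\eta$, let $b_\eta$ realize $\{\phi(x,a_\nu) \mid \nu \trianglelefteq \eta\}$. Let $M$ be a model of size $2^\mu$ containing all these tuples. On $M^{|x|} \times M^{|y|}$, define
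  \[
    (b,a) \rightsquigarrow (b',a') \iff \phi(b',a) \wedge \neg \exists x \, (\phi(x,a) \wedge \phi(x,a')).
  \]
  This relation is irreflexive. Let $G$ be the graph obtained by making it symmetric.

  If $(b_0,a_0) \rightsquigarrow (b,a)$ and $(b_1,a_1) \rightsquigarrow (b,a)$, then $b$ satisfies $\phi(x,a_0) \wedge \phi(x,a_1)$, so $(b_0,a_0)$ and $(b_1,a_1)$ are not adjacent. Among the six edges of a clique of size four, two must point to the same vertex. So $G$ has no such clique.

  Let $c$ be a map from the vertices of $G$ to $\mu$. For $\eta \in 2^{<\mu^+}$, put
  \[
    C(\eta) := \{c(b,a_\nu) \mid b \in M^{|x|},\ \eta \trianglelefteq \nu\}.
  \]
  These subsets of $\mu$ decrease as $\eta$ increases, and they cannot decrease strictly $\mu^+$ times. Since chains of at most $\mu$ nodes have upper bounds, there is $\eta$ such that $C(\nu) = C(\eta)$ for all $\nu \trianglerighteq \eta$. By recursion on $i \in C(\eta)$, choose a chain of nodes $\nu_i \trianglerighteq \eta^\frown 0$ and tuples $d_i$ with $c(d_i, a_{\nu_i}) = i$. Let $\nu$ extend every $\nu_i$. Then $(d_i, a_{\nu_i}) \rightsquigarrow (b_\nu, a_{\eta^\frown 1})$ for all $i \in C(\eta)$, while $c(b_\nu, a_{\eta^\frown 1}) \in C(\eta)$. Thus $c$ is not a proper colouring, and $\chi(G) > \mu$.
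\end{proof}

The theory of dense linear orders is NIP and has SOP$_1$, so the NIP part of \cite[Question 3.6]{hks3} has a negative answer.

\begin{remark}
  Mutchnik \cite{mutchnik} proved that SOP$_1$ implies SOP$_2$, and a recent preprint of Chernikov \cite{chernikov} proves that SOP$_2$ implies SOP$_3$. We have used neither result. Together they allow the graph refuting (\ref{e3}) to be taken triangle-free and of size $\mu^+$, by adapting a construction of Erd\H{o}s and Rado \cite{er}.

  Indeed, SOP$_3$ gives a formula $R(x,y)$ such that $R(x,y) \wedge R(y,z) \wedge R(z,x)$ is inconsistent, and tuples $\langle a_\alpha \mid \alpha < \mu^+ \rangle$ in a model of size $\mu^+$ with $R(a_\alpha, a_\beta)$ for $\alpha < \beta$. For triples of tuples, let $\bar{x} \rightsquigarrow \bar{y}$ mean
  \[
    R(x_0,y_0) \wedge R(x_1,y_0) \wedge R(y_0,x_2) \wedge R(x_2,y_1).
  \]
  The first conjunct rules out loops and cyclic triangles. A transitive triangle $\bar{x}, \bar{y}, \bar{z}$ would give $R(x_2,y_1) \wedge R(y_1,z_0) \wedge R(z_0,x_2)$. Given a colouring with $\mu$ colours, there is a colour such that for $\mu^+$ many $\alpha_0$, for $\mu^+$ many $\alpha_1$, for $\mu^+$ many $\alpha_2$, the triple $(a_{\alpha_0}, a_{\alpha_1}, a_{\alpha_2})$ has that colour. Choosing $\alpha_0 < \alpha_1 < \beta_0 < \alpha_2 < \beta_1 < \beta_2$ in turn, we get two adjacent triples of that colour.
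\end{remark}

We do not claim that the bounds $2m-1$ and $\beth_2(\aleph_0)$ in Theorem \ref{shift} are optimal. Also, Theorem \ref{equivalence} locates the dividing line for cliques only. We do not know whether every NSOP$_4$ graph of sufficiently large chromatic number contains all finite subgraphs of a shift graph.

\end{document}
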